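# The range of graded cellularity for cyclotomic quiver Hecke–Clifford superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Shi constructed generalized graded cellular bases for cyclotomic quiver Hecke–Clifford superalgebras $RC^\Lambda_\nu$. Their construction covers the case where $\Lambda$ is even at the odd vertices and each odd simple root occurs at most once in $\nu$. We prove cellularity for every dominant weight, over every field of characteristic different from $2$, whenever $\nu$ dominates no element of a short explicit list. Apart from the entries at certain exceptional vertices, we show that every element of the list gives a non-cellular algebra. We also show that some $RC^\Lambda_\nu$ have no generalized graded cell datum at all.

## 1. Introduction

Let $\Bbbk$ be a field of characteristic different from $2$. Fix a Cartan superdatum with vertex set $I=I_{\rm even}\sqcup I_{\rm odd}$, a dominant weight $\Lambda=\sum k_i\Lambda_i$, and $\nu=\sum m_i\alpha_i\in Q^+$. Kang, Kashiwara and Tsuchioka [KKT] attach two graded superalgebras to these data: the cyclotomic quiver Hecke superalgebra $R^\Lambda_\nu$ and its Clifford version $RC^\Lambda_\nu$.

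The *Hecke–Clifford types* are the disjoint unions of the purely even diagrams $A_\infty,C_\infty,A^{(1)}_\ell,C^{(1)}_\ell$ and of the following paths $0,1,\dots,\ell$. Here $d_j=(\alpha_j,\alpha_j)/2$ and $(\alpha_j,\alpha_{j+1})=-\max(d_j,d_{j+1},2)$.

| type | $(d_0,d_1,\dots)$ | odd vertices | $\delta$ |
|---|---|---|---|
| $B_\infty$ ($\ell=\infty$) | $(1,2,2,\dots)$ | $0$ | |
| $A^{(2)}_{2\ell}$ | $(1,2,\dots,2,4)$ | $0$ | $2(\alpha_0+\dots+\alpha_{\ell-1})+\alpha_\ell$ |
| $D^{(2)}_{\ell+1}$ | $(1,2,\dots,2,1)$ | $0,\ell$ | $\alpha_0+\dots+\alpha_\ell$ |

In these types we use the polynomials $Q_{ij}$ of [LS1, §5.4]. For adjacent $i,j$ they are $\pm(u^{-a_{ij}}-v^{-a_{ji}})$, or $\pm(u-v)^2$ if $a_{ij}=a_{ji}=-2$.

**Definition** ([LS1, Definition 3.1]). A *generalized graded cell datum* on a graded superalgebra $A$ consists of a finite poset and the following data for each element $\lambda$:

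- a finite set $T(\lambda)$ with degree and parity functions;
- a semisimple superalgebra $B_\lambda$ in degree $0$, with an anti-involution $\omega_\lambda$;
- elements $c^\lambda_{s,u,t}\in A$ for $s,t\in T(\lambda)$, linear in $u\in B_\lambda$, of degree $\deg s+\deg t$ and parity $|s|+|u|+|t|$.

These elements must form a basis as $u$ runs over a basis of $B_\lambda$. Modulo terms with smaller $\lambda$, one requires $a\,c^\lambda_{s,u,t}\equiv\sum_{s'}c^\lambda_{s',r_{s's}(a)u,t}$, with $r_{s's}(a)\in B_\lambda$ independent of $u$ and $t$. Finally, $c^\lambda_{s,u,t}\mapsto c^\lambda_{t,\omega_\lambda(u),s}$ must be an anti-automorphism.

We call $A$ *Clifford cellular* if it has such a datum in which every $B_\lambda$ is a Clifford superalgebra and every $\omega_\lambda$ preserves parity. The data constructed in [LS1] are of this kind.

### Previous results

The purely even types are graded cellular by Hu–Mathas [HM], Mathas–Tubbenhauer [MT1] and Evseev–Mathas [EM]. Mori [Mo] gave a weaker, ungraded structure on the level one Hecke–Clifford superalgebra. The non-super algebras of the three types in the table are studied in [MT2]; see Remark 7.2.

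With odd vertices, the best result I know is that of Li and Shi [LS1, Theorem 1.2 and Corollary 1.3]. They prove that $RC^\Lambda_\nu$ is Clifford cellular under three assumptions:

1. $\Bbbk$ is algebraically closed and contains a suitable Hecke parameter. This excludes characteristic $2\ell+1$ in type $A^{(2)}_{2\ell}$.
2. $k_i$ is even for every odd $i$.
3. $\nu$ is "$\underline Q$-unremovable". Section 8 explains that this amounts to $m_i\le1$ for every odd $i$.

They note that a cellular structure in general is still missing. Their theorem also provides a homogeneous trace form. Homogeneous Frobenius forms have since been constructed for all $\Lambda$ and $\nu$ in [LS2], so cellularity is the part that remained open.

### New results

Put
$$\theta_i=2(\alpha_0+\dots+\alpha_i)+\alpha_{i+1},\qquad \theta_i'=\alpha_{i-1}+2(\alpha_i+\dots+\alpha_\ell).$$
Set $\Theta_i=\emptyset$ for $i$ in a purely even component. Otherwise define $\Theta_i$ by the following table.

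| type | $i=0$ | $0<i<\ell$ | $i=\ell$ |
|---|---|---|---|
| $B_\infty$ | $\emptyset$ | $\{\theta_i\}$ | |
| $A^{(2)}_{2\ell}$ | $\{2\delta\}$ | $\{\theta_i\}$ | $\{\delta+\alpha_{\ell-1}+\alpha_\ell\}$ |
| $D^{(2)}_{\ell+1}$ | $\{2\delta\}$ | $\{\theta_i,\theta_i'\}$ | $\{2\delta\}$ |

Write $\nu\ge\theta$ if $\nu-\theta\in Q^+$.

**Theorem A.** *In any Hecke–Clifford type, for any $\Lambda$ and any field of characteristic different from $2$, the superalgebra $RC^\Lambda_\nu$ is Clifford cellular provided that*
$$\nu\not\ge\theta\quad\text{whenever } k_i>0\text{ and }\theta\in\Theta_i.\tag{$*$}$$

Every listed $\theta$ has a coefficient at least $2$ at an odd vertex. So $(*)$ holds whenever $m_i\le1$ for all odd $i$.

Call the vertex $\ell$ of $A^{(2)}_{2\ell}$ and the two vertices of $D^{(2)}_2$ *exceptional*.

**Theorem B.**

(a) *If $i$ is not exceptional and $\theta\in\Theta_i$, then $RC^{\Lambda_i}_\theta$ is not Clifford cellular.*

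(b) *Let $\Bbbk$ be algebraically closed and $4\le\ell\le\infty$. Then $RC^{\Lambda_2}_{\theta_2}$ has no generalized graded cell datum.*

Thus, if $\Lambda$ vanishes at the exceptional vertices, $(*)$ is **necessary and sufficient** for all the algebras $RC^{\Lambda'}_\beta$ with $\beta\le\nu$ and $\Lambda-\Lambda'$ dominant to be Clifford cellular. Here are three special cases.

- In type $B_\infty$, the algebra $RC^{k\Lambda_0}_\nu$ is Clifford cellular for all $k$ and all $\nu$.
- In types $B_\infty$ and $A^{(2)}_{2\ell}$ with $\ell\ge2$, the algebra $RC^\Lambda_\nu$ is Clifford cellular for all $\Lambda$ if $\nu\not\ge2\alpha_0+2\alpha_1+\alpha_2$. No larger downward closed set of $\nu$ has this property.
- Over an algebraically closed field of characteristic $p=2\ell+1$, the Sergeev superalgebra of rank $n$ is the sum of the $RC^{\Lambda_0}_\nu$ of type $A^{(2)}_{2\ell}$ with $\nu$ of height $n$ [KKT, §5]. All these summands are Clifford cellular for $n<2p$, and this fails for $n=2p$.

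I do not determine whether $\Theta_i$ is optimal at the exceptional vertices. Nor do I classify the individual cellular blocks outside $(*)$; blocks of defect zero, for example, are always cellular.

The main tool for Theorem A is Theorem 4.1. It filters $R^\Lambda_\nu$ in terms of smaller dominant weights, for every Cartan superdatum and all $\Lambda,\nu$.

## 2. Background

Let $n=|\nu|$ be the height of $\nu$. The algebra $R_\nu$ of [KKT, Definition 3.1] is generated by idempotents $e(\mathbf i)$ for the words $\mathbf i$ of content $\nu$, dots $x_p$, and crossings $\tau_a$. A dot is odd when its colour is odd, and a crossing is odd when both its colours are odd. Generators on disjoint strands supercommute, and
$$(\tau_ax_{a+1}\mp x_a\tau_a)e(\mathbf i)=(x_{a+1}\tau_a\mp\tau_ax_a)e(\mathbf i)=\delta_{i_a,i_{a+1}}e(\mathbf i),\tag{2.1}$$
with the lower sign for an odd crossing. Also $\tau_a^2e(\mathbf i)=Q_{i_a,i_{a+1}}(x_a,x_{a+1})e(\mathbf i)$, where odd dots occur only in even powers. The braid relation has a correction term only if $i_a=i_{a+2}$. The quotient $R^\Lambda_\nu$ is defined by $x_1^{k_{i_1}}e(\mathbf i)=0$. Let $*$ be the anti-involution fixing the generators.

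The elements $x_1^{a_1}\cdots x_n^{a_n}\tau_we(\mathbf i)$ form a basis of $R_\nu$ [KKT, Corollary 3.15]. For $\nu=\beta+\gamma$, let $e(\beta,\gamma)$ be the identity of the subalgebra $R_\beta\otimes R_\gamma$. Then $R_\nu e(\beta,\gamma)$ is free of rank $\binom n{|\beta|}$ over this subalgebra. Tensor products of superalgebras are always super tensor products.

Let $V(\Lambda)$ be the integrable highest weight module for the ordinary quantum group, with highest weight vector $v$. Write $[a]_j=(q^{ad_j}-q^{-ad_j})/(q^{d_j}-q^{-d_j})$ and $F_{\mathbf i}=F_{i_n}\cdots F_{i_1}$. Use the symmetric bilinear form with $\langle v,v\rangle=1$ for which $E_j$ is adjoint to $F_j$, and put $\|y\|^2=\langle y,y\rangle$. For $y$ of weight $\mu$,
$$\|F_jy\|^2=[\langle h_j,\mu\rangle]_j\,\|y\|^2+\|E_jy\|^2.\tag{2.2}$$

The *defect* of $\nu$, or of $\mu=\Lambda-\nu$, is $(\Lambda,\nu)-\frac12(\nu,\nu)$. Weights of $V(\Lambda)$ have nonnegative defect. The defect is zero exactly for the *extremal* weights $w\Lambda$ [Kac, Proposition 11.4]. Moreover,
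$$\operatorname{def}(\mu\pm\alpha_j)=\operatorname{def}(\mu)-d_j(1\pm\langle h_j,\mu\rangle).\tag{2.3}$$

We use the following known results.

**(F1)** [KKO1, KKO2] The Grothendieck group of graded projective $\bigoplus_\nu R^\Lambda_\nu$-modules, extended to $\mathbb Q(q)$, is $V(\Lambda)$. Up to powers of $q$, induction and restriction act as $F_j$ and $E_j$, and $[R^\Lambda_\nu e(\mathbf i)]=F_{\mathbf i}v$. In particular, if $\Lambda-\gamma+\alpha_j$ is not a weight, then $e(\gamma,\alpha_j)R^\Lambda_{\gamma+\alpha_j}e(\gamma,\alpha_j)$ is a free left $R^\Lambda_\gamma$-module of rank $\langle h_j,\Lambda-\gamma\rangle$.

**(F2)** [HS2, §3] $\dim_qe(\mathbf i)R^\Lambda_\nu e(\mathbf j)=q^{\operatorname{def}(\nu)}\langle F_{\mathbf i}v,F_{\mathbf j}v\rangle$.

**(F3)** [KKO1, §6], [KKO2, §8] Every simple $R^\Lambda_\nu$-module $L$ can be made a graded supermodule in such a way that all $\dim_qe(\mathbf i)L$ are invariant under $q\mapsto q^{-1}$.

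**(F4)** [LS2, Lemma 2.46 and Theorem 1.1] Over an algebraically closed field, $R^\Lambda_\nu$ has a Frobenius form of degree $-2\operatorname{def}(\nu)$ whose Nakayama automorphism fixes each $e(\mathbf i)$. By (F1), this automorphism fixes the class of every projective. So each indecomposable projective has isomorphic head and socle.

**(F5)** [EM, MT1] In types $A^{(1)}_\ell$ and $C^{(1)}_\ell$, and hence for their subdiagrams, $R^\Lambda_\nu$ is graded cellular with respect to $*$ over any field.

The signs of the $Q_{ij}$ do not matter in (F5). Changing them gives an isomorphic algebra, with $*$ conjugated by an element $\sigma=\sum\pm e(\mathbf i)$. One then replaces the cellular basis $c_{st}$ by $c_{st}\sigma$.

**(F6)** Put $m=\sum_{i\text{ odd}}m_i$. Then $RC^\Lambda_\nu\cong R^\Lambda_\nu\otimes S$, where $S$ is a Clifford superalgebra in degree $0$ on $2n-m$ anticommuting odd generators with squares $\pm1$.

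Indeed, [KKT, Theorem 3.13] gives $e^\dagger RC^\Lambda_\nu e^\dagger\cong R^\Lambda_\nu\otimes\mathcal C_m$. Here $\mathcal C_m$ is the Clifford superalgebra on $m$ generators, and the idempotent $e^\dagger$ selects one of the two labels over each even vertex. Conjugate $e^\dagger$ by products of the Clifford generators on the $n-m$ even strands. This gives $2^{n-m}$ orthogonal idempotents with sum $1$. Hence $RC^\Lambda_\nu\cong e^\dagger RC^\Lambda_\nu e^\dagger\otimes M_{1|1}^{\otimes(n-m)}$, and $M_{1|1}$ is a Clifford superalgebra on two generators.

## 3. Signed cell filtrations

Let $\Gamma$ be the $\mathbb F_2$-vector space with basis $\pi_{ij}=\pi_{ji}$ for $i,j\in I_{\rm odd}$. Give an odd dot of colour $i$ the degree $\pi_{ii}$, an odd crossing of colours $i,j$ the degree $\pi_{ij}$, and the other generators degree $0$. The relations of $R_\nu$ are homogeneous. Parity is the sum of the coordinates in $\Gamma$.

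In this section "graded" means $\mathbb Z\times\Gamma$-graded. Let $A$ be a graded algebra with a degree-preserving anti-involution $*$. A *$*$-bimodule* is a finite-dimensional graded bimodule $X$ with a degree-preserving linear involution satisfying $(axb)^*=b^*x^*a^*$.

Call $X$ a *cell* if there are a graded left module $\Delta$, a sign $\varepsilon$, and a linear isomorphism $c:\Delta\otimes\Delta\to X$, homogeneous of some degree $(2r,\pi)$, such that
$$a\,c(s,t)=c(as,t),\qquad c(s,t)^*=\varepsilon\,c(t,s).$$
Then $c(s,t)a=c(s,a^*t)$. By shifting $\Delta$ we may assume $r=0$.

Call $X$ *cell-filtered* if it has a filtration by $*$-stable graded sub-bimodules whose layers are cells. Call $A$ *signed cellular* if its regular bimodule is cell-filtered.

**Lemma 3.1.** *The following operations preserve cell-filtered bimodules.*

(a) *Twisting. Let $\chi:\Gamma\to\{\pm1\}$ be a character, $\varepsilon_0$ a sign, and $Y$ a symbol with degree in $2\mathbb Z\times\Gamma$. Define $XY$ by $a(xY)b=\chi(b)(axb)Y$ and $(xY)^*=\varepsilon_0\chi(x)x^*Y$.*

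(b) *Super tensor product, with $(x\otimes x')^*=(-1)^{|x||x'|}x^*\otimes x'^*$.*

(c) *Induction $X\mapsto Ae\otimes_BX\otimes_BeA$. Here $e=e^*$ is the identity of a $*$-stable graded subalgebra $B\subseteq A$, and $Ae$ is finitely generated projective over $B$.*

*Proof.* All three operations are exact, so it suffices to treat cells.

For (a), use $\chi(t)c(s,t)Y$. Its sign is $\varepsilon\varepsilon_0\chi(\pi)$.

For (b), use the super tensor product of $\Delta$ and $\Delta'$, and send $(s\otimes s',t\otimes t')$ to
$$(-1)^{|s'|(|t|+|\pi|)+|t|(|t'|+|\pi'|)}\,c(s,t)\otimes c'(s',t').$$
This map is left linear. Expanding $(|s|+|t|+|\pi|)(|s'|+|t'|+|\pi'|)$ shows that its sign is $\varepsilon\varepsilon'(-1)^{|\pi||\pi'|}$.

For (c), use $Ae\otimes_B\Delta$, and send $(p\otimes s,p'\otimes t)$ to $p\otimes c(s,t)\otimes p'^*$. ∎

**Lemma 3.2.** *A homogeneous supercentral element $z$ of positive $\mathbb Z$-degree annihilates every cell.*

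*Proof.* For homogeneous $s,t$, the identity $zc(s,t)=\pm c(s,t)z$ gives $zs\otimes t=\pm s\otimes z^*t$. The first tensor factors have different degrees, so both sides vanish. ∎

**Proposition 3.3.** *If $R^\Lambda_\nu$ is signed cellular, then $RC^\Lambda_\nu$ is Clifford cellular.*

*Proof.* Use (F6), and give $S$ the anti-involution that negates its generators. For each cell of $R^\Lambda_\nu$ we want a product $g$ of distinct generators of $S$ with
$$|g|=|\pi|,\qquad g^*=(-1)^{|\pi|}\varepsilon g.$$
Products of $0,1,2,3$ generators serve for $(|\pi|,\varepsilon)=(0,+),(1,+),(0,-),(1,-)$ respectively. So $g$ exists if $2n-m\ge3$.

If $n\le1$, then $*$ is the identity of $R^\Lambda_\nu$, so $\varepsilon=+$ and $g$ exists.

In the remaining case $n=m=2$ we must exclude $(1,-)$. If the two colours differ, choose a homogeneous $s\neq0$ in some $e(\mathbf i)\Delta$. If they agree, choose it in $\tau_1\Delta$, which is nonzero by (2.1). For odd $\pi$, the element $c(s,s)$ is represented by a combination of elements $x_1^ax_2^be(\mathbf i)$, respectively $\tau_1x_1^ax_2^b\tau_1$, with $a+b$ odd. These are fixed by $*$, so $\varepsilon=+$.

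Now let $s,t$ run over a homogeneous basis of $\Delta$. For homogeneous $u\in S$ put
$$c_{s,u,t}=(-1)^{|t||ug|}c(s,t)\otimes ug,\qquad \omega(u)=(-1)^{|g||u|}gu^*g^{-1}.$$
Then $\omega$ is an anti-involution of $S$, and $c_{s,u,t}$ has the required degree and parity. Direct substitution gives
$$(a\otimes1)c_{s,u,t}=c_{as,u,t},\qquad(1\otimes w)c_{s,u,t}=(-1)^{|w|(|s|+|\pi|)}c_{s,wu,t},\qquad c_{s,u,t}^*=c_{t,\omega(u),s}.$$

Choose homogeneous lifts $\hat c_{s,u,t}$, linear in $u$, to the corresponding ideal of $R^\Lambda_\nu\otimes S$. The elements $\frac12(\hat c_{s,u,t}+\hat c_{t,\omega(u),s}^{\,*})$, taken over all cells, form the required datum with $B_\lambda=S$. ∎

## 4. Lowering the dominant weight

In this section the Cartan superdatum is arbitrary. Write $\Lambda=\Lambda'+\Lambda_i$ with $\Lambda'$ dominant. Define
$$Y_\beta=\sum_{\mathbf i}\Big(\prod_{p:\,i_p=i}x_p\Big)e(\mathbf i)\in R_\beta,$$
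with the product in increasing order. Clearly $Y_\beta^*=\pm Y_\beta$.

On two strands of colour $i$, (2.1) gives $\tau_ax_ax_{a+1}=x_{a+1}x_a\tau_a$. So $Y_\beta$ is central if $i$ is even.

Suppose $i$ is odd and occurs $r$ times in $\beta$. Moving $Y_\beta$ past a generator of $\Gamma$-degree $\pi_{ii}$ gives the sign $(-1)^{r-1}$. Moving it past any other generator $b$ gives $(-1)^{r|b|}$.

In both cases $Y_\beta b=\chi(b)bY_\beta$ for a character $\chi$ of $\Gamma$. Hence the twist $R^{\Lambda'}_\beta Y_\beta$ of Lemma 3.1(a) is defined.

**Theorem 4.1.** *There are $*$-stable graded ideals $R^\Lambda_\nu=J_0\supseteq\dots\supseteq J_{n+1}=0$ and isomorphisms of $*$-bimodules*
$$J_k/J_{k+1}\cong\bigoplus_{\substack{\beta+\gamma=\nu\\|\beta|=k}}R_\nu e(\beta,\gamma)\underset{R_\beta\otimes R_\gamma}\otimes\big(R^{\Lambda'}_\beta Y_\beta\otimes R^{\Lambda_i}_\gamma\big)\underset{R_\beta\otimes R_\gamma}\otimes e(\beta,\gamma)R_\nu.$$

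The elements $Y_\beta$ are modelled on the dotted idempotents of [HM]. In the purely even case the filtration corresponds to Webster's stratification of tensor product algebras [W]. The identity (4.1) below is the level reduction formula of Hu and Shi [HS1].

*Proof.* For $k\le n$, let $J_k$ be generated by $Y_k=\sum_{|\beta|=k}Y_\beta\otimes1$. Then $Y_0=1$ and
$$Y_{k+1}e(\mathbf i)=Y_k\,x_{k+1}^{\langle h_{i_{k+1}},\Lambda_i\rangle}e(\mathbf i),\qquad x_1^{\langle h_{i_1},\Lambda'\rangle}Y_ke(\mathbf i)=0\quad(k\ge1).$$
The second identity is a consequence of the cyclotomic relation for $\Lambda$.

Since $Y_\beta R_\beta=R_\beta Y_\beta$, these identities show that $aY_\beta\otimes b$ lies in $J_{k+1}$ whenever $a$ is in the cyclotomic ideal for $\Lambda'$, or $b$ is in that for $\Lambda_i$. So multiplication defines a surjection of $*$-bimodules from the displayed sum onto $J_k/J_{k+1}$.

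All these surjections are bijective if
$$\dim R^\Lambda_\nu=\sum_{\beta+\gamma=\nu}\binom n{|\beta|}^2\dim R^{\Lambda'}_\beta\,\dim R^{\Lambda_i}_\gamma.\tag{4.1}$$
Set $q=1$ and $f_\nu=\sum_{\mathbf i}F_{\mathbf i}$, summed over the words of content $\nu$. By (F2), $\dim R^\Lambda_\nu=\|f_\nu v\|^2$. We may compute this norm with $v=v'\otimes v''$ in $V(\Lambda')\otimes V(\Lambda_i)$, using the product form. There
$$f_\nu v=\sum_{\beta+\gamma=\nu}\binom n{|\beta|}f_\beta v'\otimes f_\gamma v''.$$
The summands are orthogonal, which proves (4.1). ∎

Lemma 3.1 and induction on $\sum k_i$ now give the following.

**Corollary 4.2.** *If $R^{\Lambda_i}_\beta$ is signed cellular whenever $k_i>0$ and $\beta\le\nu$, then so is $R^\Lambda_\nu$.*

In particular every $R^{a\Lambda_j}_{b\alpha_j}$ is signed cellular, because $R^{\Lambda_j}_{b\alpha_j}$ is $\Bbbk$ or $0$.

## 5. Two further reductions

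**Proposition 5.1.** *Let $K\subseteq I$, let $\kappa\in Q^+$ be supported on $K$, and let $\mu=\Lambda-\gamma$ be a weight of $V(\Lambda)$. Assume:*

(i) *$\mu+\alpha_j$ is not a weight for any $j\in K$;*

(ii) *$V(\Lambda)_{\mu-\kappa}=\sum_{\mathbf j}F_{\mathbf j}V(\Lambda)_\mu$, summed over the words of content $\kappa$.*

*Put $\Lambda'=\sum_{j\in K}\langle h_j,\mu\rangle\Lambda_j$. If $R^\Lambda_\gamma$ and $R^{\Lambda'}_\kappa$ are signed cellular, then so is $R^\Lambda_{\gamma+\kappa}$.*

*Proof.* Write $H=R^\Lambda_\gamma$, $A=R^\Lambda_{\gamma+\kappa}$, $e=e(\gamma,\kappa)$ and $B=eAe$.

*Step 1: the map $H\otimes R_\kappa\to B$ is onto.* By the basis theorem, $B$ is generated as a bimodule over the image by the elements $e\tau_we$, where $w$ runs over the minimal double coset representatives. If $w\ne1$, then $w$ carries the last of the first $|\gamma|$ strands into the second group. That strand therefore has its colour in $K$. The corresponding idempotents vanish by (i) and (F2).

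*Step 2: a relation for the first new dot.* Fix $j\in K$. Put $a=\langle h_j,\mu\rangle$ and $x=x_{|\gamma|+1}$, and let $B_j$ be the algebra $B$ for $\kappa=\alpha_j$. By Step 1, $B_j$ is a quotient of $H\otimes\Bbbk[x]$. By (F1), it is free of rank $a$ over $H$.

Let $\bar H=H/\operatorname{rad}H$, and consider the kernel of $\bar H\otimes\Bbbk[x]\to B_j/(\operatorname{rad}H)B_j$. The coefficients of $x^r$ in its elements of $x$-degree at most $r$ form a two-sided ideal $\mathfrak a_r$ of $\bar H$. These ideals increase with $r$, and
$$\bigoplus_r\bar H/\mathfrak a_r\cong\bar H^{\oplus a}$$
as left modules. Hence $\mathfrak a_r=0$ for $r<a$, and $\mathfrak a_r=\bar H$ for $r\ge a$.

By Nakayama's lemma, $1,x,\dots,x^{a-1}$ generate $B_j$ over $H$, so they form a basis. Write
$$x^a=\sum_{r<a}z_rx^r,\qquad z_r\in H.\tag{5.1}$$
By uniqueness of the coefficients, each $z_r$ is homogeneous of positive degree. Commuting an element of $H$ past (5.1) shows that each $z_r$ is supercentral.

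*Step 3: $B$ is signed cellular.* A cell filtration of $H$ induces a filtration of $B$. The layer coming from a cell $X$ is a quotient of $X\otimes R_\kappa$. By (5.1) and Lemma 3.2, it is a quotient of $X\otimes R^{\Lambda'}_\kappa$.

The $E_j$ with $j\in K$ kill $V(\Lambda)_\mu$, so (F2) gives $\dim B=\dim H\cdot\dim R^{\Lambda'}_\kappa$. Hence each layer equals $X\otimes R^{\Lambda'}_\kappa$. Now apply Lemma 3.1(b).

*Step 4.* By (ii) and (F1), no simple $A$-module is killed by $e$. So $AeA=A$, the $B$-module $Ae$ is projective, and $A\cong Ae\otimes_BB\otimes_BeA$. Apply Lemma 3.1(c). ∎

The case $K=\{j\}$ is a form of the Scopes equivalence; compare [CR].

**Corollary 5.2.** *Let $\mu=\Lambda-\beta$ be a weight with $\langle h_j,\mu\rangle=-a<0$, and suppose that $\mu-\alpha_j$ is not a weight. If $R^\Lambda_{\beta-a\alpha_j}$ is signed cellular, then so is $R^\Lambda_\beta$. In particular, $R^\Lambda_\beta$ is signed cellular whenever $\Lambda-\beta$ is extremal.*

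*Proof.* The element $s_j\mu+\alpha_j=s_j(\mu-\alpha_j)$ is not a weight, and $V(\Lambda)_\mu=F_j^aV(\Lambda)_{s_j\mu}$. So Proposition 5.1 applies. The last statement follows from (2.3) by induction on $|\beta|$. ∎

From now on the diagram is $B_\infty$, $A^{(2)}_{2\ell}$ or $D^{(2)}_{\ell+1}$, unless stated otherwise.

**Lemma 5.3.** *If $i$ is even and each odd simple root occurs at most once in $\beta$, then $R^{\Lambda_i}_\beta$ is signed cellular.*

*Proof.* Replace the square of each odd variable in the $Q_{jk}$ by a new even variable. This defines an ordinary quiver Hecke algebra $\tilde R_\beta$ of type $A$ or $C$.

There are at most two odd strands, and their colours differ. So there is a homomorphism $\tilde R_\beta\to R_\beta$ that sends each new dot to the square of the odd dot and fixes the other generators.

If there are two odd strands, let $\sigma=\sum\pm e(\mathbf i)$, where the sign records which of them comes first. Otherwise let $\sigma=1$. For each odd colour $j$ occurring in $\beta$, let $u_j$ be $\sigma$ times the dot on the strand of colour $j$. The $u_j$ are fixed by $*$, commute with $\tilde R_\beta$, and anticommute with each other. Each $u_j^2$ is central in $\tilde R_\beta$.

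The cyclotomic relations lie in $\tilde R_\beta$, because $i$ is even. So the basis theorem gives
$$R^{\Lambda_i}_\beta=\bigoplus_Tu_T\tilde R^{\Lambda_i}_\beta,$$
where $T$ runs over the sets of odd colours occurring in $\beta$, and $u_T$ is the ordered product.

By (F5), $\tilde R^{\Lambda_i}_\beta$ has a cell filtration. Its cell modules are $\Gamma$-graded by the eigenspaces of $\sigma$. Each cell $X$ gives a layer $\bigoplus_Tu_TX$ of $R^{\Lambda_i}_\beta$, on which every $u_j^2$ vanishes by Lemma 3.2. Filter this layer using a total order on the sets $T$ that refines inclusion. Each piece $u_TX$ is a cell, with structure map $u_Tc(s,t)$ and with the $u_j$ acting as zero. ∎

**Corollary 5.4.** *Let $1\le r\le\ell$, let $\kappa$ be supported on $\{0,\dots,r-1\}$, and let $\Lambda'=a\Lambda_0+b\Lambda_{r-1}$ with $a,b\ge0$. Then $R^{\Lambda'}_\kappa$ is signed cellular.*

*Proof.* These vertices form a diagram of type $B_r$. Its spin representation $V(\Lambda_0)$ has only extremal weights. For $r\ge2$, the only non-extremal weight of its vector representation $V(\Lambda_{r-1})$ has content $\alpha_0+\dots+\alpha_{r-1}$, which Lemma 5.3 covers. Apply Corollaries 5.2 and 4.2. ∎

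## 6. Proof of Theorem A

By Proposition 3.3 and Corollary 4.2, it suffices to prove the following claim.

> If $\beta=\sum m_j\alpha_j$ dominates no element of $\Theta_i$, then $R^{\Lambda_i}_\beta$ is signed cellular.

We may assume that $\mu=\Lambda_i-\beta$ is a weight and that $\beta\neq0$. Then the support of $\beta$ is connected and contains $i$. The purely even components are covered by (F5).

### 6.1. Even vertices

We use induction on $|\beta|$. By Lemma 5.3 and the symmetry of $D^{(2)}_{\ell+1}$, we may assume $m_0\ge2$.

Suppose that $m_j=1$ for some $1\le j\le i$. Put $K=\{0,\dots,j-1\}$ and write $\beta=\gamma+\kappa$, where $\kappa$ is the part supported on $K$. If $F_{\mathbf i}v\ne0$, then no letter of $K$ precedes the unique $j$ in $\mathbf i$. So all letters of $K$ can be commuted to the end of the word. The hypotheses of Proposition 5.1 therefore hold, with $\Lambda'$ a multiple of $\Lambda_{j-1}$. Induction and Corollary 5.4 finish this case.

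We may now assume $m_0,\dots,m_i\ge2$. If $i<\ell$, then $\beta\not\ge\theta_i$ forces $m_{i+1}=0$, and Corollary 5.4 applies.

If $i=\ell$, the type is $A^{(2)}_{2\ell}$ and the hypothesis forces $m_{\ell-1}=2$. The reflection $s_\ell$ replaces $m_\ell$ by $3-m_\ell$, which must be positive. Hence $m_\ell=2$ and $\langle h_\ell,\mu\rangle=-1$. The same argument shows that $\mu-\alpha_\ell$ is not a weight. Apply Corollary 5.2 and induction.

### 6.2. Odd vertices

By symmetry we may take $i=0$. Type $B_\infty$ is covered by Corollary 5.4.

In the affine types, every weight has the form $w\Lambda_0-t\delta$ with $t\ge0$ [Kac, §12.6]. The condition $\beta\not\ge2\delta$ forces $t\le1$, and the weights with $t=0$ are extremal. We treat all weights with $t=1$ by induction on $|\beta|$.

*Type $D^{(2)}_{\ell+1}$.* Here $\operatorname{def}\mu=1$. By (2.3), Corollary 5.2 applies unless $\mu$ is dominant, that is, unless $\beta=\delta$. In that case the only word with $F_{\mathbf i}v\neq0$ is $(0,1,\dots,\ell)$. Apply Proposition 5.1 with $K=\{\ell\}$ and the extremal weight $\Lambda_0-\delta+\alpha_\ell$.

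*Type $A^{(2)}_{2\ell}$.* Put $\eta_k=\alpha_0+\dots+\alpha_{k-1}$ for $1\le k\le\ell$, and $\eta_0=0$. Then $\alpha_\ell=\delta-2\eta_\ell$, and
$$\langle h_0,\eta_k\rangle=2\delta_{k,1},\qquad\langle h_j,\eta_k\rangle=\delta_{k,j+1}-\delta_{k,j}\quad(1\le j\le\ell).\tag{6.1}$$

Here $\operatorname{def}\mu=2$. By (2.3), Corollary 5.2 applies unless $\langle h_0,\mu\rangle\ge-1$ and $\langle h_j,\mu\rangle\ge0$ for all $j\ge1$. Assume these inequalities.

We have $\langle h_0+2h_1+\dots+2h_\ell,\mu\rangle=1$. So $\mu$ agrees on all coroots with one of the extremal weights $\Lambda_0-\eta_1-\dots-\eta_r$, where $0\le r\le\ell$. Comparing defects gives $\beta=\delta+\eta_1+\dots+\eta_r$. In particular $m_\ell=1$.

Put $K=\{0,\dots,\ell-1\}$ and $\gamma=\alpha_0+\dots+\alpha_\ell$. The weight $\Lambda_0-\gamma$ is extremal. Condition (i) of Proposition 5.1 holds by the connectedness of supports.

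For (ii), note that the $F_j$ with $j\in K$ generate from $v$ the spin module of $B_\ell$. Its weights are $\Lambda_0-\sum_{k\in T}\eta_k$ for $T\subseteq\{1,\dots,\ell\}$. The operator $F_\ell$ kills the weight vectors with $\ell\notin T$. Those with $\ell\in T$ are obtained from the one with $T=\{\ell\}$ by applying operators $F_j$ with $j\le\ell-2$, and these commute with $F_\ell$. This proves (ii).

Finally, $\Lambda'=\Lambda_0+\Lambda_{\ell-1}$ if $\ell\ge2$, and $\Lambda'=3\Lambda_0$ if $\ell=1$. Proposition 5.1 and Corollary 5.4 complete the proof of Theorem A. ∎

## 7. Proof of Theorem B

Clifford cellularity survives field extension, so let $\Bbbk$ be algebraically closed. Write $R=R^\Lambda_\nu$, $A=R\otimes S$ and $d=\operatorname{def}(\nu)$.

By [LS1, §3.1], a generalized graded cell datum on $A$ gives an anti-involution $\star$ and a chain of $\star$-stable ideals with layers $M_\lambda\otimes_{B_\lambda}N_\lambda$. Here $M_\lambda$ is a graded $(A,B_\lambda)$-superbimodule, free over $B_\lambda$. The bimodule $N_\lambda$ is $M_\lambda$ with its sides exchanged through $\star$ and $\omega_\lambda$. We do not assume that $\star$ is related to $*$.

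If each $B_\lambda$ is a simple superalgebra, then each $\lambda$ labels at most one simple supermodule [LS1, §3.1]. A graded simple supermodule is then determined, up to shifts, by the ideals of the chain that annihilate it.

### 7.1. A numerical test

The following lemma refines the familiar factorization $C=D^{\rm T}D$ of the Cartan matrix of a cellular algebra [GL]. A *monomial* is a vector $F_{i_r}^{(a_r)}\cdots F_{i_1}^{(a_1)}v$. For monomials of weight $\Lambda-\nu$, put $C(y,z)=q^d\langle y,z\rangle$. Let $\mathbb N$ include $0$.

**Lemma 7.1.** *Suppose that $A$ is Clifford cellular. Then there is a matrix $(a_r(y))$ over $\mathbb N[q^{\pm1}]$, with columns indexed by the monomials of weight $\Lambda-\nu$, such that*
$$C(y,z)=\sum_ra_r(y)a_r(z).$$
*If $C(y,y)\in1+q\mathbb N[q]$, then column $y$ has an entry equal to $1$ and an entry equal to $q^d$. Its other entries involve only exponents strictly between $0$ and $d$.*

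We call the rows containing these two entries the *extreme rows* of $y$.

*Proof.* Let $L$ be a graded simple $A$-supermodule. By (F3) we may shift it so that every $\dim_qe(\mathbf i)L$ is invariant under $q\mapsto q^{-1}$. Its $\star$-dual is annihilated by the same ideals of the chain and has the same graded dimension. So the dual is isomorphic to $L$ up to parity, and $\dim_qe(\mathbf i)^\star L=\dim_qe(\mathbf i)L$. Taking composition factors gives
$$\dim_qN_\lambda e(\mathbf i)=\dim_qe(\mathbf i)M_\lambda.$$

Put $2^t=\dim S\cdot\dim B_\lambda$. The layer $\lambda$ contributes
$$2^{-t}\dim_qe(\mathbf i)M_\lambda\cdot\dim_qe(\mathbf j)M_\lambda$$
to $\dim_qe(\mathbf i)Re(\mathbf j)$. Each graded piece of $e(\mathbf i)M_\lambda$ is an $(S,B_\lambda)$-superbimodule. It is therefore a supermodule over a Clifford superalgebra on $t$ generators, and its dimension is divisible by $2^{\lceil t/2\rceil}$.

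Take the row $2^{-\lceil t/2\rceil}\dim_qe(\mathbf i)M_\lambda$ once if $t$ is even and twice if $t$ is odd. By (F2), this proves the formula for the vectors $F_{\mathbf i}v$.

A general monomial is $y=F_{\mathbf i}v/f$, where $f$ is a product of quantum factorials. The even and odd nilHecke algebras are graded matrix algebras [EKL]. So there are an even idempotent $e\in R$ of degree $0$ and an integer $s$ such that
$$\dim_qe(\mathbf i)M=q^sf\dim_qeM,\qquad\dim_qNe(\mathbf i)=q^{-s}f\dim_qNe$$
for all graded left modules $M$ and right modules $N$. We may therefore divide column $\mathbf i$ by $f$. Also $\dim_qeRe=C(y,y)$.

Now suppose $C(y,y)\in1+q\mathbb N[q]$. As $\|y\|^2$ is invariant under $q\mapsto q^{-1}$, the top term of $C(y,y)$ is $q^{2d}$. The idempotent $e$ is primitive. By (F4), $e\operatorname{soc}(Re)$ is nonzero, and it lies in every nonzero left ideal $\mathfrak l=eR\mathfrak l$ of $eRe$. Hence it equals $(eRe)_{2d}$. Consequently every nonzero graded left ideal of $eAe=eRe\otimes S$ has top degree $2d$.

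Each layer of $eAe$ decomposes as a left module:
$$eM_\lambda\otimes_{B_\lambda}N_\lambda e=\bigoplus_keM_\lambda\otimes_{B_\lambda}(N_\lambda e)_k.$$
The graded dimension of the $k$-th summand is a scalar multiple of $q^k\dim_qeM_\lambda$.

In the top nonzero layer, every nonzero summand is a quotient of $eAe$, so it has lowest degree $0$. In the bottom nonzero layer, every nonzero summand is a left ideal, so it has top degree $2d$. In either case only one $k$ occurs. The corresponding entries are therefore multiples of $1$ and of $q^d$. The remaining assertions follow because the extreme coefficients of $C(y,y)$ are $1$. ∎

Below, $[a]=[a]_0$ and $C_{jk}=C(P_j,P_k)$.

### 7.2. The contents $\theta_i$, and $2\delta$ in type $D^{(2)}_{\ell+1}$

By the symmetry of $D^{(2)}_{\ell+1}$, it is enough to treat two situations:

- (I) $\Lambda=\Lambda_i$ and $\nu=\theta_i$, with $0<i<\ell$. Put $v_{i+1}=v$.
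- (II) Type $D^{(2)}_{\ell+1}$ with $\ell\ge2$, $\Lambda=\Lambda_\ell$ and $\nu=2\delta$. Put $i=\ell-1$ and $v_{i+1}=F_\ell v$.

In both, $v_{i+1}$ generates the vector representation of the subdiagram $\{0,\dots,i\}$ of type $B_{i+1}$. Its other basis vectors are
$$v_j=F_jv_{j+1}\ (0\le j\le i),\qquad v_{-1}=F_0^{(2)}v_1,\qquad v_{-j-1}=F_jv_{-j}\ (1\le j\le i).$$
All have norm $1$, except that $\|v_0\|^2=[2]$. For $0\le j\le i+1$ define
$$Z_j=F_{j+1}\cdots F_{i+1}v_{-j},\qquad P_j=F_jZ_j.$$

For $r<j$, the vector $E_rP_j$ is $Z_r$ if $r=j-1$, and is $0$ otherwise. Therefore
$$\langle P_j,P_{j+1}\rangle=\|Z_j\|^2,\qquad\langle P_j,P_k\rangle=0\quad(|j-k|\ge2).\tag{7.1}$$

In passing from $v_{-j}$ to $P_j$, each $F_r$ with $r\ge1$ is applied to a vector killed by $E_r$. By (2.2), it multiplies the squared norm by a quantum integer. Put $b=-a_{i,i+1}$. Put $b'=-a_{i+1,i}$ in (I), and $b'=1$ in (II). We obtain
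$$\|Z_{i+1}\|^2=1,\qquad\|Z_i\|^2=[b']_{i+1},\qquad\|Z_j\|^2=[b']_{i+1}[b]_i\,\|v_{-j}\|^2\quad(j<i),$$
$$\|P_j\|^2=[\langle h_j,\Lambda-\nu\rangle+2]_j\,\|Z_j\|^2\quad(j\ge1),\qquad\|P_0\|^2=[2]\,\|Z_0\|^2+[2]^2\|W_1\|^2,$$
where $W_r=F_r\cdots F_{i+1}v_r$.

The number $\langle h_j,\Lambda-\nu\rangle$ is $0$ for $j<i$, and is $b-1$ for $j=i$. For $j=i+1$ it is $2b'-2$ in (I), and $1$ in (II). The weight of $W_1$ has defect $d-4$.

**Case $b=1$.** Here $d=2$ if $b'=1$, and $d=3$ if $b'=2$. So $W_1=0$. Put $\zeta=1$ or $\zeta=1+q^2$ respectively. Then
$$(C_{jk})_{0\le j,k\le2}=\zeta\begin{pmatrix}(1+q^2)^2&q+q^3&0\\q+q^3&1+q^4&q^2\\0&q^2&1+q^4\end{pmatrix},$$
except that $C_{22}=1+q^2+q^4$ in (II) with $\ell=2$.

Suppose the matrix of Lemma 7.1 exists. No coefficient of $C_{11}$ or $C_{22}$ exceeds $1$. So the nonzero entries of columns $P_1$ and $P_2$ are powers of $q$.

Set $q=1$ and $N=\zeta(1)$. Column $P_1$ is nonzero in $2N$ rows. Column $P_2$ is nonzero in exactly $N$ of these, and column $P_0$ vanishes there. In the other $N$ rows, the entries of $P_0$ have sum $2N$. The squares of all entries of $P_0$ have sum $4N$.

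By the equality case of the Cauchy–Schwarz inequality, every nonzero entry of column $P_0$ equals $2$. But Lemma 7.1 provides an entry $1$, a contradiction.

**Case $b=2$.** This is type $A^{(2)}_{2\ell}$ with $i=\ell-1$, and $d=4$. Equation (2.2) gives $\|W_1\|^2=\dots=\|W_i\|^2=1$. Hence
$$C_{00}=q^4[2]^2[3],\qquad C_{01}=q+q^3+q^5+q^7,$$
$$C_{jj}=(1+q^4)^2,\qquad C_{j,j+1}=q^2+q^6\qquad(1\le j<i),$$
$$C_{ii}=1+q^4+q^8,\qquad C_{i,i+1}=q^4,\qquad C_{i+1,i+1}=1+q^8.$$

Suppose the matrix of Lemma 7.1 exists. All its exponents in these columns lie in $[0,4]$. For $1\le j\le i$, every nonzero entry of $P_j$ outside its extreme rows is $q^2$. Column $P_{i+1}$ has only the nonzero entries $1$ and $q^4$.

We claim that $P_{j-1}$ is nonzero in both extreme rows of $P_j$, for $1\le j\le i$. For $j=1$ this is forced by the terms $q$ and $q^7$ of $C_{01}$.

Suppose the claim holds for $j$. Since $C_{j-1,j+1}=0$, column $P_{j+1}$ meets column $P_j$ only in rows where the latter has entry $q^2$. If $j<i$, the equation $C_{j,j+1}=q^2+q^6$ then proves the claim for $j+1$. If $j=i$, the equation $C_{i,i+1}=q^4$ requires an entry $q^2$ in column $P_{i+1}$. This is a contradiction.

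### 7.3. The content $2\delta$ in type $A^{(2)}_{2\ell}$

Now $\Lambda=\Lambda_0$ and $d=4$. Put $H_j=F_jF_{j+1}\cdots F_\ell\cdots F_{j+1}F_j$, with $H_\ell=F_\ell$. Define
$$w_0=H_1F_0v,\qquad w_1=F_0^{(3)}w_0,\qquad w_{j+1}=F_j^{(2)}w_j\quad(1\le j<\ell).$$
By (6.1), these are extremal vectors of norm $1$. For $j\ge1$, the weight of $w_j$ is $\Lambda_0-\delta-2\eta_j$.

Put $y_0=F_0^{(2)}w_0$ and $y_j=F_jw_j$ for $1\le j<\ell$. Then $y_j=E_jw_{j+1}$ has weight $\Lambda_0-\delta-\eta_j-\eta_{j+1}$, of defect $2$. Also $\|y_0\|^2=[3]$, and $\|y_j\|^2=[2]_j$ for $j\ge1$. Define
$$Z_j=H_{j+1}y_j\ (0\le j<\ell),\qquad Z_\ell=w_\ell,\qquad P_j=F_jZ_j.$$
For $j\ge1$ we have $P_j=H_jw_j$, and $E_rw_j=0$ for $r\le j-2$. So (7.1) holds again.

By (6.1), each factor $F_r$ of $H_{j+1}$ in $Z_j$ is applied at a weight of defect $2$ on which $h_r$ takes the value $1$. By (2.3), $E_r$ vanishes on that weight space. Hence $\|Z_j\|^2=\|y_j\|^2$. Equation (2.3) also gives $E_jZ_j=0$. Therefore
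$$C_{00}=q^4[3]^2,\qquad C_{01}=q^2+q^4+q^6,\qquad C_{\ell\ell}=1+q^8,$$
$$C_{jj}=(1+q^4)^2,\qquad C_{j,j+1}=q^2+q^6\qquad(1\le j<\ell).$$

Suppose the matrix of Lemma 7.1 exists. Column $P_\ell$ has nonzero entries $1,q^4$. For $1\le j<\ell$, column $P_j$ has nonzero entries $1,q^2,q^2,q^4$.

We claim that, for $1\le j\le\ell$, columns $P_{j-1}$ and $P_j$ meet only in the extreme rows of $P_j$. This is clear for $j=\ell$. Suppose it holds for $j+1$. Then $C_{j,j+1}=q^2+q^6$ places both entries $q^2$ of $P_j$ in the extreme rows of $P_{j+1}$. Column $P_{j-1}$ vanishes there, since $C_{j-1,j+1}=0$. This proves the claim for $j$.

Taking $j=1$ gives $q^2+q^4+q^6=a+q^4a'$ for two entries $a,a'$ of column $P_0$. Their exponents lie in $[0,4]$, so $q^2$ occurs in both. In addition, either $q^4$ occurs in $a$ or $1$ occurs in $a'$. Both possibilities contradict Lemma 7.1. This proves Theorem B(a). ∎

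### 7.4. Proof of Theorem B(b)

Take situation (I) with $i=2$, and set $q=1$. The weight space is the four-dimensional zero weight space of the adjoint representation of $B_4$. By §7.2, the Gram matrix of $P_0,\dots,P_3$ is
$$C=\begin{pmatrix}4&2&0&0\\2&2&1&0\\0&1&2&1\\0&0&1&2\end{pmatrix}.$$
It is nonsingular, and each graded diagonal entry lies in $1+q\mathbb N[q]$. So the $P_j$ are the classes of all the indecomposable projectives, and $C$ is the Cartan matrix of $R$.

We first find the dimensions of the simple modules. Realize the adjoint representation as the exterior square of the vector representation. The latter has basis $b_4,\dots,b_{-4}$, with
$$F_jb_{j+1}=b_j,\qquad F_0b_0=2b_{-1},\qquad F_jb_{-j}=b_{-j-1}\quad(j\ge1).$$
Here $v=b_4\wedge b_3$. With $u_r=b_r\wedge b_{-r}$, we have $P_0=2u_1$ and $P_j=u_j+u_{j+1}$ for $j\ge1$.

The coefficient of $u_r$ in $[R]=(F_0+\dots+F_3)^7v$ is twice the number of standard tableaux of shape $(3+r,4-r)$. Thus
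$$[R]=28u_1+28u_2+12u_3+2u_4=5P_0+18P_1+10P_2+2P_3.$$
So the simple $R$-modules have dimensions $5,18,10,2$. Since $S$ has $12$ generators, $A\cong M_{64}(R)$ as an ungraded algebra.

Suppose $A$ has a generalized graded cell datum, and forget all gradings. The duality defined by $\star$ fixes the simple modules, because their dimensions differ.

Choose a primitive idempotent $f$ in each matrix factor of each $B_\lambda$. The layers split into the pieces $M_\lambda f\otimes fN_\lambda$. Let $a$ and $a'$ be the vectors of composition multiplicities of $M_\lambda f$ and $M_\lambda\omega_\lambda(f)$. The piece contributes $aa'^{\rm T}$ to $C$.

We claim that $a=a'$. This is clear if $\omega_\lambda$ preserves the matrix factor. Otherwise $aa'^{\rm T}+a'a^{\rm T}\le C$ entrywise, so both vectors are bounded by $(2,2,1,1)$.

The two modules have equal dimension, because $M_\lambda$ is free over $B_\lambda$. So $t=a-a'$ satisfies
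$$5t_0+18t_1+10t_2+2t_3=0.$$
Reducing modulo $5$ gives $t_1=t_3$, and then $t_0+2t_2+4t_3=0$. If $t\ne0$, it follows that $t_0t_2<0$ or $t_0t_3<0$. This contradicts $C_{02}=C_{03}=0$, and the claim follows.

Thus $C=D^{\rm T}D$ for a matrix $D$ of nonnegative integers. The argument in the case $b=1$ of §7.2 shows that column $0$ of $D$ has a single nonzero entry, equal to $2$.

Let $e$ be a primitive idempotent of $A$ belonging to $P_0$. Then $eAe$ is isomorphic to one piece $eM_\lambda f\otimes fN_\lambda e$, with $\dim fN_\lambda e=2$. It is therefore decomposable as a left module over itself. This is impossible, since $eAe$ is local. ∎

**Remark 7.2.** The ordinary cyclotomic quiver Hecke algebra of type $B_4$ with the same $\Lambda$ and $\nu$ has the same Cartan matrix, so it is not cellular either. The cellularity statement in the introduction of [MT2] therefore cannot hold for all dominant weights. No result of [MT2] is used here.

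## 8. Comparison with the hypothesis of Li and Shi

In [LS1, §7.1], unremovability is a condition on the multipartitions of content $\nu$. It excludes adjacent boxes with the same residue in $I$.

The printed definition uses the column tableau. It detects every vertical pair of such boxes, but it can miss a horizontal pair. Horizontal pairs must also be excluded for the basis theorem of [LS1] to hold. For example, take a generic Hecke parameter $\xi$, $\underline Q=(\xi^{-1})$ and $\nu=2\alpha_0+2\alpha_1$. The only partition is $(3,1)$, and it passes the printed test. The block has defect $0$ and is simple, whereas the proposed basis would have four cells. We therefore read the hypothesis as excluding both kinds of pair.

**Lemma 8.1.** *Suppose that multipartitions of content $\nu$ exist, and that none has two adjacent boxes of equal residue. Then $m_j\le1$ for every odd $j$.*

*Proof.* The diagonals of odd residue $j$ come in adjacent pairs. Reading away from such a pair, in either direction, always gives the same sequence of residues.

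Take a multipartition of content $\nu$. A box of residue $j$ has no neighbour on the paired diagonal. So it is the last box of a first column, with the paired diagonal just below it, or the last box of a first row, with the paired diagonal just to its right. Call its row, respectively its column, its *strip*.

Suppose there are two such boxes. At least one of them has a strip that does not contain the other. Remove that strip, and append the same number of boxes in a line beyond the other box. The result is a multipartition of content $\nu$ with two adjacent boxes of residue $j$, a contradiction. ∎

So Theorem A contains the cellularity assertions of [LS1, Theorem 1.2], with the hypothesis read as above.

For completeness, the trace form assertion of that theorem needs no hypothesis on $\nu$. In the setting of [LS1], the algebra $A=RC^\Lambda_\nu$ has an even supersymmetrizing form $t$ for every $\nu$ [LS3]. By (F4) and (F6), it also has a Frobenius form $t_0$ of degree $-2\operatorname{def}(\nu)$. Write $t(a)=t_0(au)$ with $u$ a unit.

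The element $u$ intertwines the two Nakayama automorphisms, both of which preserve degree. So each homogeneous component satisfies $u_rA=Au_r$. For $r\ne0$ it is nilpotent, and hence lies in the radical. Thus $u_0$ is a unit, and the component of $t$ of degree $-2\operatorname{def}(\nu)$ is a supersymmetrizing form.
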